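\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{crl}[thm]{Corollary}

\def\C{\mathbb C}
\def\Q{\mathbb Q}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\bP{\mathbb P}
\def\bT{\mathbb T}
\def\bt{\mathbf t}
\def\cA{\mathcal A}
\def\cC{\mathcal C}
\def\cD{\mathcal D}
\def\cE{\mathcal E}
\def\cL{\mathcal L}
\def\cT{\mathcal T}
\def\cV{\mathcal V}
\def\cW{\mathcal W}
\def\cX{\mathcal X}
\def\fN{\mathfrak N}
\def\fP{\mathfrak P}
\def\fS{\mathfrak S}
\def\fZ{\mathfrak Z}
\def\M{\overline{\mathfrak M}}
\def\DM{\overline{\mathcal M}}
\def\om{\omega}
\def\na{\nabla}
\def\Ga{\Gamma}
\def\bpar{\bar\partial}
\def\vir{\textnormal{vir}}
\def\ev{\textnormal{ev}}
\def\GW{\textnormal{GW}}
\def\Ind{\textnormal{Ind}\,}
\def\Cont{\textnormal{Cont}}

\begin{document}

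\title{On the Gromov-Witten Invariants\\ of Symplectic Hypersurfaces in All Genera}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Li and Zinger expressed the reduced genus-one Gromov-Witten invariants of a hypersurface through an euler class on the ambient moduli space, assuming that its line bundle is positive and that the ambient almost complex structure is regular. We prove a hyperplane relation in every genus~$g$ for the standard invariants of any symplectic hypersurface~$Y$ in any closed symplectic manifold. The only hypothesis is that the curve class satisfy $Y\!\cdot\!A>2g-2$. Examples in the four-torus show that this bound is sharp for every $g\ge2$. It follows that a symplectic complete intersection in $\bP^n$ of complex dimension at least three, whose degrees satisfy $(a_j-2)(n-2)>6$, has the same invariants with ambient insertions as an algebraic one, in all genera and all degrees. We also remove the regularity hypothesis from the genus-one theorem itself.
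\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Gromov-Witten Invariants and Symplectic Hypersurfaces}

Most computations of the GW-invariants of a hypersurface begin by moving the problem to the ambient space. In genus zero an euler class accomplishes this, and it is the first step toward the mirror formula for the quintic. In positive genus the passage is much less direct.

Let $(X,\om)$ be a closed symplectic manifold of real dimension $2n$. A {\tt symplectic hypersurface} is a closed symplectic submanifold $Y\subset X$ of real codimension two. Neither manifold need be connected. Let $L\to X$ be the complex line bundle whose first chern class $H$ is Poincare dual to~$Y$. We call $(J,\na,s)$ an {\tt adapted triple} if $J$ is an $\om$-tame almost complex structure, $\na$ is a connection in~$L$, and $s$ is a transverse section of~$L$ with zero set~$Y$ such that $\na s\colon TX\to L$ is complex linear everywhere. Adapted triples always exist; see Lemma~\ref{adapted_lmm}. For $A\in H_2(X;\Z)$, the space of stable maps to~$Y$ whose class in $X$ is~$A$ is then
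$$\M_{g,k}(Y,A)=\big\{[C,u]\in\M_{g,k}(X,A)\colon\ s\circ u=0\in H^0(C;u^*L)\big\}.$$
We denote its inclusion into $\M_{g,k}(X,A)$ by~$\iota$ and put
$$\GW^Y_{g,k}(A;\psi)=\big\langle\psi,\iota_*[\M_{g,k}(Y,A)]^{\vir}\big\rangle .$$
If $H^1(C;u^*L)$ always vanishes, the spaces $H^0(C;u^*L)$ form a vector bundle, and its euler class computes these numbers. In positive genus $H^1(C;u^*L)$ can be nonzero however positive $L$ is, since a component of positive genus may be contracted.

Li and Zinger~\cite{LZ} overcame this in genus one. The spaces $H^0(C;u^*L)$ form a cone $\cV^A_{1,k}$ over the main component $\M^0_{1,k}(X,A;J)$, and they showed that the reduced invariants of~\cite{Z} satisfy
\begin{equation}\label{LZ_e}
\GW^{0;Y}_{1,k}(A;\psi)=\big\langle\psi,\textnormal{PD}_{\M^0_{1,k}(X,A;J)}\,e(\cV^A_{1,k})\big\rangle .
\end{equation}
Their Theorem~2.3 assumes that $L$ is a sum of positive line bundles and that $J$ is genus-one $A$-regular. This covers algebraic complete intersections in~$\bP^n$. It does not cover a general~$X$, or a general symplectic hypersurface in~$\bP^n$. They also proposed a higher-genus analogue of~(\ref{LZ_e}).

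Most later progress has been algebraic. There are algebraic treatments of genus one in \cite{ChL,LO}, and euler classes on main components in all genera in \cite{HL,CMMP}; see also~\cite{OT}. For algebraic hypersurfaces, Fan and Lee~\cite{FL} obtained recursions in every genus, subject to a degree bound. Chen, Janda, and Ruan~\cite{CJR} isolated the low-degree corrections as effective invariants and proved vanishing results for them. In the symplectic category, Xu~\cite{X} recently defined reduced invariants in all genera, leaving their hyperplane property open.

In this paper we work in the symplectic category, in every genus, and with the standard invariants. We assume neither that $J$ is integrable or regular nor that $L$ is a positive bundle.

\begin{thm}\label{main_thm}
Suppose $Y$ is a symplectic hypersurface in a closed symplectic manifold $(X,\om)$, with an adapted triple. Let $g,k\ge0$ and $A\in H_2(X;\Z)-\{0\}$ be such that
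\begin{equation}\label{bound_e}
Y\cdot A>2g-2 .
\end{equation}
(1) There are a proper map $\rho\colon\widetilde{\mathfrak M}\to\M_{g,k}(X,A)$, a virtual class on $\widetilde{\mathfrak M}$, and a vector bundle $\widetilde\cV\to\widetilde{\mathfrak M}$ such that
\begin{equation}\label{euler_e}
\iota_*[\M_{g,k}(Y,A)]^{\vir}=\rho_*\big(e(\widetilde\cV)\cap[\widetilde{\mathfrak M}]^{\vir}\big).
\end{equation}
Over the open set where $H^1(C;u^*L)=0$, which contains all maps with smooth domains, $\rho$ is an isomorphism, the virtual class is the usual one, and $\widetilde\cV$ has fibers $H^0(C;u^*L)$.

(2) The class (\ref{euler_e}) is given by the explicit finite sum~(\ref{rel_e}). Apart from $H$ and tautological classes, this sum involves only virtual classes of~$X$, and virtual classes of~$Y$ of genus at most~$g$ and of area less than $\om(A)$.
\end{thm}

Along the locus where $H^1(C;u^*L)\neq0$, the space $\widetilde{\mathfrak M}$ and its class depend on~$Y$. Part~(2) controls this dependence, and it can be iterated. We call a pair $(h,B)$ with $B\ne0$ {\tt exceptional} if $Y\cdot B\le2h-2$. Tautological classes are defined in Subsection~\ref{review_subs}; they include all descendant insertions from $H^*(X;\Q)$.

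\begin{crl}\label{amb_crl}
Suppose that $A\neq0$ and that $[\M_{h,0}(Y,B)]^{\vir}=0$ for all exceptional $(h,B)$ with $h\le g$ and $\om(B)\le\om(A)$. Then for every tautological class~$\psi$ there is a finite expansion
\begin{equation}\label{amb_e}
\GW^Y_{g,k}(A;\psi)=\sum_i\GW^X_{g_i,k_i}(A;\psi_i),\qquad g_i\le g,
\end{equation}
whose tautological classes $\psi_i$ are computed from $\psi$, $H$, and $c(TX)$. In particular, any two homologous hypersurfaces satisfying the hypothesis have the same numbers $\GW^Y_{g,k}(A;\psi)$.

The hypothesis holds for all $g$ and $A$ if $n\ge4$ and $(n-2)H-2c_1(X)$ is positive on every nonconstant $J$-holomorphic curve in~$Y$.
\end{crl}

The strict inequality in (\ref{bound_e}) is needed for part~(2), even if $L$ is positive.

\begin{thm}\label{sharp_thm}
For every $g\ge2$ there exist a symplectic form $\om$ on $T^4$, symplectic hypersurfaces $Y_0,Y_1$ Poincare dual to $[\om]$, and a class $A$ with $Y_i\cdot A=2g-2$, such that
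$$\GW^{Y_0}_{g,0}(A;1)=0\qquad\hbox{and}\qquad\GW^{Y_1}_{g,0}(A;1)=1 .$$
Neither hypersurface receives a nonconstant stable map of area less than $\om(A)$, or one of class $A$ and genus less than~$g$.
\end{thm}

Finally, (\ref{LZ_e}) itself holds for every ambient almost complex structure.

\begin{thm}\label{g1_thm}
Suppose $(X,\om,J)$ is a compact almost Kahler manifold, $A\ne0$, $(L,\na)$ is a direct sum of line bundles which are positive as in \cite[Theorem 2.3]{LZ}, and $Y$ is the zero set of a transverse $\na$-holomorphic section of~$L$. Then (\ref{LZ_e}) holds for all classes $\psi$ allowed there, whether or not $J$ is genus-one $A$-regular.
\end{thm}

{\it Remark 1:} By Theorem~\ref{sharp_thm}, positivity of $L$ alone cannot imply a genus-$g$ analogue of~(\ref{LZ_e}) with $g\ge2$ whose right-hand side depends only on $(X,\om)$ and~$H$. This applies to any definition of reduced invariants that counts an isolated regular embedded curve once. The proposal in~\cite{LZ} allows further hypotheses and is not contradicted.

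{\it Remark 2:} We do not prove a hyperplane property for the higher-genus reduced invariants of~\cite{X}. Theorem~\ref{main_thm} reaches the standard invariants without passing through reduced ones.

\subsection{Pull-Back from the Universal Cone of Sections}\label{cone_subs}

Every stable map $u$ carries a holomorphic line bundle $u^*L$ with a holomorphic section $s\circ u$. These are algebraic objects, whatever $J$ may be. We prove Theorem~\ref{main_thm} on their moduli stack and pull it back.

Fix line bundles with connections $L_1=L,L_2,\ldots,L_m$ on $X$ such that $c_1(L_2)$ is represented by a symplectic form taming~$J$. A multiple of a rational approximation to $\om$ provides~$L_2$. The remaining bundles only serve to define insertions. The {\tt multi-degree} $\beta\in\Z^m$ of a curve is the list of the degrees of these bundles. By tameness, there is a constant $c$ such that every $J$-holomorphic curve satisfies
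\begin{equation}\label{cone_e}
|\beta_i|\le c\,\beta_2\qquad\forall\,i .
\end{equation}
The space $\M_{g,k}(X,\beta)$ is a finite disjoint union of spaces $\M_{g,k}(X,A)$.

Let $\fP=\fP_{g,k,\beta}$ be the stack of connected nodal genus-$g$ curves with $k$ marked points $y_i$ and line bundles $\cL_1,\ldots,\cL_m$ of multi-degree~$\beta$, such that (\ref{cone_e}) holds on each component and $\om_C(\sum y_i)\otimes\cL_2^3$ is ample. It is smooth and of finite type. We write $\cL=\cL_1$. The {\tt universal cone of sections}
$$\fS=\fS_{g,k,\beta}\longrightarrow\fP$$
parametrizes in addition an element $\xi\in H^0(C;\cL)$. If $[d\colon K^0\to K^1]$ is a resolution of $R\pi_*\cL$ by vector bundles, then $\fS=d^{-1}(0)\subset K^0$. The localized euler class of $K^1$ defines $[\fS]^{\vir}\in A_*(\fS)$. The zero section $\fP\subset\fS$ defines another class,~$[\fP]$. All Chow and homology groups have rational coefficients.

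Let $\bT=(\C^*)^m$ act on $\C$ through its first factor, and put $\cA=[\C/\bT]$. Then $\fS$ is a stack of maps to~$\cA$. For a stable dual graph with vertices~$v$, curves with sections are glued by taking a fiber product of the stacks $\fS_v$ over one copy of~$\cA$ for each edge. We write $\Delta_\cA^!$ for the associated Gysin map and $\Delta_X^!$ for its analogue for maps to~$X$. Let
$$\phi\colon\M_{g,k}(X,\beta)\longrightarrow\fS,\qquad [C,u]\longmapsto(C,u^*L_1,\ldots,u^*L_m,s\circ u).$$

\begin{thm}\label{pull_thm}
For every projective morphism $\fZ\to\fS$ there is a homomorphism
$$\phi^!\colon A_*(\fZ)\longrightarrow H_*\big(\M_{g,k}(X,\beta)\times_\fS\fZ\big)$$
with the following properties.

(1) It commutes with projective push-forward, with restriction to open substacks, and with cap products by chern classes and by Chow classes pulled back from smooth quotient stacks.

(2) $\phi^![\fS]^{\vir}=[\M_{g,k}(X,\beta)]^{\vir}$ and $\phi^![\fP]=[\M_{g,k}(Y,\beta)]^{\vir}$.

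(3) It commutes with push-forward and pull-back along the maps that forget a marked point.

(4) For a stable dual graph and $\alpha_v\in A_*(\fS_v)$, we have $\phi^!\Delta_\cA^!\prod_v\alpha_v=\Delta_X^!\prod_v\phi^!\alpha_v$.
\end{thm}

Pull-backs from spaces of maps to $[\C/\C^*]$ are a familiar tool in algebraic logarithmic GW-theory; see~\cite{AW}. The relation that we pull back is obtained by localization on the universal version of the blow-up used in~\cite{FL}. For algebraic $Y$, relation~(\ref{rel_e}) is thus essentially due to Fan and Lee. What is new is its validity for symplectic hypersurfaces, which rests on Theorem~\ref{pull_thm}, together with the consequences and the sharpness statement.

\subsection{Some Special Cases}

A {\tt symplectic complete intersection} of multi-degree $(a_1,\ldots,a_r)$ is the last term $Y$ of a chain
$$\bP^n=Y_0\supset Y_1\supset\ldots\supset Y_r=Y,$$
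in which $Y_j$ is a symplectic hypersurface in $Y_{j-1}$, for the Fubini-Study form, with line bundle $\mathcal O(a_j)|_{Y_{j-1}}$. We do not assume that $Y$ is diffeomorphic to an algebraic complete intersection.

\begin{crl}\label{Pn_crl}
Let $Y\subset\bP^n$ be a symplectic complete intersection, $Y'$ a general algebraic one of the same multi-degree, and $a=\min a_j$. Suppose that
$$\hbox{either}\quad a\ge2g-1,\qquad\hbox{or}\quad n-r\ge3\ \hbox{ and }\ (a-2)(n-2)>6 .$$
Then $\GW^Y_{g,k}(d;\psi)=\GW^{Y'}_{g,k}(d;\psi)$ for all $d>0$, all $k$, and all tautological classes $\psi$ of\/~$\bP^n$.
\end{crl}

The second condition does not involve the genus or the degree. It holds in the following range, which contains all Calabi-Yau hypersurfaces of dimension at least four and most Fano hypersurfaces.
\begin{center}
\begin{tabular}{||c|c|c|c|c||}
\hline\hline
$n$& $4$& $5$& $6,7,8$& $\ge9$\\
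\hline
$a$& $\ge6$& $\ge5$& $\ge4$& $\ge3$\\
\hline\hline
\end{tabular}
\end{center}

For the quintic threefold the first condition applies. Every symplectic quintic in $\bP^4$ therefore has the same numbers $N_g(d)$ as the algebraic quintic for $g\le3$ and all~$d$. We do not know whether this persists for $g\ge4$; the first exceptional pair is $(h,d)=(4,1)$.

In Section~\ref{rel_sec} we deduce Theorem~\ref{main_thm} and its corollaries from Theorem~\ref{pull_thm}, and prove Theorem~\ref{sharp_thm}. Theorem~\ref{pull_thm} is proved in Section~\ref{pull_sec}, and Theorem~\ref{g1_thm} in Section~\ref{g1_sec}.

\section{Hyperplane Relation in All Genera}\label{rel_sec}

\subsection{Review of Definitions}\label{review_subs}

\begin{lmm}\label{adapted_lmm}
Every symplectic hypersurface has an adapted triple.
\end{lmm}

Identify a neighborhood of $Y$ with a disk bundle in its symplectic normal bundle $p\colon N\to Y$. A tame almost complex structure on $Y$ and a unitary connection in $N$ determine an almost complex structure on~$N$. It is tame along~$Y$, hence near~$Y$, and after shrinking the neighborhood it extends to a tame $J$ on~$X$. The bundle $L$ is obtained by gluing $p^*N$ to the trivial bundle on $X-Y$ by means of the tautological section~$s$. For the pull-back connection, $\na s$ is the vertical projection, which is complex linear. On $X-Y$ there is a connection with $\na s=0$. We combine the two by a partition of unity.\hfill$\Box$

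A cohomology class on $\M_{g,k}(X,A)$ is {\tt tautological} if it is a polynomial in classes of two kinds. The first are the classes $\ev_i^*\gamma$ with $\gamma\in H^*(X;\Q)$. The second are pull-backs of Chow classes on the stack of marked nodal curves with finitely many line bundles, under the map defined by line bundles with connections on~$X$. They do not depend on the connections, and they include the $\psi$-classes and the $\lambda$-classes.

The virtual classes are constructed by finite-dimensional thickening, as in \cite{P,AMS,HS}; we recall this in Subsection~\ref{thick_subs}. We use two of their standard properties. The resulting numbers do not depend on~$J$. For constant maps,
\begin{equation}\label{const_e}
\iota_*[\M_{h,l}(Y,0)]^{\vir}=H\,c_{h(n-1)}\big(\mathbb E^*\otimes(TX-L)\big)\cap[\DM_{h,l}\times X],
\end{equation}
where $\mathbb E$ is the Hodge bundle, since the obstruction bundle is $\mathbb E^*\otimes TY$.

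By a {\tt graph of type $(g,k,A)$} we mean a connected graph $\Ga$ whose vertices are divided into {\tt $X$-vertices} and {\tt $Y$-vertices}, with every edge joining vertices of different kinds. Each vertex $v$ carries a genus~$g_v$, a class $A_v\in H_2(X;\Z)$, and a set of markings; these sets partition $\{1,\ldots,k\}$. Each edge $e$ carries a positive integer~$d_e$. We require
\begin{equation}\label{graph_e}
b_1(\Ga)+\sum_vg_v=g,\qquad \sum_vA_v=A,\qquad \sum_ed_e=\sum_{X\text{-vertices }v}Y\cdot A_v .
\end{equation}
We denote by $\Ga_Y$ the graph that consists of a single $Y$-vertex.

Let $\M_v$ be the space of genus-$g_v$ class-$A_v$ stable maps to $X$ or to~$Y$, according to the kind of~$v$. Its marked points are indexed by the markings and the edges at~$v$. We call $v$ {\tt unstable} if $g_v=0$, $A_v=0$, and there are at most two such points. In this case $\M_v$ is $X$ or~$Y$, with its fundamental class. Let $\M_\Ga\subset\prod_v\M_v$ be the subspace on which the two evaluation maps to $X$ agree for each edge, and put
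$$[\M_\Ga]^{\vir}=\Delta_X^!\prod_v[\M_v]^{\vir}.$$
Gluing and stabilizing defines $\zeta_\Ga\colon\M_\Ga\to\M_{g,k}(X,A)$. By Gromov compactness and~(\ref{graph_e}), only finitely many $\M_\Ga$ are nonempty.

Let $\bt$ be the standard character of $\C^*$ and $t=c_1(\bt)$. For an edge $e$ at $v$, put $w_e=t+\ev_e^*H$ and
$$\begin{array}{lll}
N_v=L^{-1}\otimes\bt^{-1},& z_{v,e}=-w_e/d_e,&\hbox{if $v$ is an $X$-vertex};\\[3pt]
N_v=\bt^{-1}\oplus(L\otimes\bt),& z_{v,e}=w_e/d_e,&\hbox{if $v$ is a $Y$-vertex}.
\end{array}$$
We write $\Ind N$ for the index bundle $R\pi_*u^*N$; at an unstable vertex it is~$N$. Define
\begin{equation}\label{factors_e}
V_v=\frac1{e(\Ind N_v)}\prod_{e\ni v}\frac1{z_{v,e}-\psi_{v,e}},\qquad
E_e=\frac{(-1)^{d_e}d_e^{2d_e-1}\,t}{(d_e!)^2\,w_e^{2d_e-2}}\prod_{j=1}^{d_e-1}\Big(\frac{jw_e}{d_e}-t\Big).
\end{equation}
At an unstable vertex, the product in $V_v$ is to be replaced by $z_{v,e}$ if there is one edge and no marking, by $1$ if there is one edge and one marking, and by $1/(z_{v,e}+z_{v,e'})$ if there are two edges. All inverses are expanded in powers of~$t^{-1}$. Finally, let
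$$\Cont_\Ga=\frac1{|\textnormal{Aut}\,\Ga|}\,\zeta_{\Ga*}\Big(\prod_vV_v\prod_eE_e\cap[\M_\Ga]^{\vir}\Big).$$

\subsection{Statement and Proof of Hyperplane Relation}

\begin{thm}\label{rel_thm}
Under the assumptions of Theorem~\ref{main_thm},
\begin{equation}\label{rel_e}
\iota_*[\M_{g,k}(Y,A)]^{\vir}=(-1)^g\,\big[t^{2g-2-Y\cdot A}\big]
\bigg(\frac{[\M_{g,k}(X,A)]^{\vir}}{e(\Ind\bt)}+\sum_{\Ga\ne\Ga_Y}\Cont_\Ga\bigg),
\end{equation}
where $[t^j]$ extracts the coefficient of $t^j$ and $\Ga$ runs over the graphs of type $(g,k,A)$.
\end{thm}

We first prove the corresponding identity in $A_*(\fS)$. Let $\cD=[0/\bT]\subset\cA$, and write $H$ also for its class. Let
$$\cW=\textnormal{Bl}_{\cD\times0}(\cA\times\bP^1)\longrightarrow\cA,$$
with $\C^*$ acting on $\bP^1$ so that the tangent weight at $\infty$ is~$t$. The fiberwise fixed locus has three components. The first is $\cA_\infty=\cA\times\infty$, with normal weight~$t$. The second is the proper transform $\cA_0$ of $\cA\times0$, with normal weight $-t-H$. The third is the node of the fiber over~$\cD$. It is a copy of $\cD$, with normal weights $-t$ and $t+H$.

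Let $\fN$ be the stack of maps $f\colon C'\to\cW$ from connected nodal genus-$g$ curves with $k$ marked points, of multi-degree~$\beta$ and of total degree zero on each of the divisors $\cA_0$ and $\cA_\infty$. We impose (\ref{cone_e}) on every component. We also require each rational component of multi-degree zero with fewer than three special points to map nonconstantly to a fiber of $\cW\to\cA$.

On a rational tree with multi-degree zero on every component, the line bundles are trivial and the section is constant. Composing with $\cW\to\cA$ and stabilizing thus defines $q\colon\fN\to\fS$. It identifies $\fN$ with the stack of those stable maps to the fibers of the projective family $\cC\times_\cA\cW\to\fS$ which have the given degrees and whose projection to the universal curve $\cC$ stabilizes to the identity. In particular, $q$ is proper and of Deligne-Mumford type. The stack $\fN$ has the usual equivariant obstruction theory $R\pi_*f^*T_{\cW/B\bT}$ relative to the smooth stack of curves with $m$ line bundles.

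We compute Chow groups after base change to a variety $B\to\fP$ as in Subsection~\ref{top_subs}, with the trivial action on~$B$. Then $\fN$ becomes a Deligne-Mumford stack, and the virtual localization theorem \cite{GP,CKL} applies. It states that $[\fN]^{\vir}$ is the sum of the classes $[F]^{\vir}/e(N_F^{\vir})$ over the fixed loci~$F$.

The divisor $\cA_\infty$ is pulled back from $\bP^1$ and has degree zero on~$f$. A fixed map therefore either lies in $\cA_\infty$ or misses it. The maps of the first kind contribute $[\fS]^{\vir}/e(\Ind\bt)$. A fixed map of the second kind consists of curves in $\cA_0$, curves in $\cD$, and covers of degrees $d_e$ of the line joining $\cD$ to~$\cA_0$, ramified only over its ends. Its degree on $\cA_0$ is $\sum d_e$ minus the degree of $H$ on the curves in~$\cA_0$. So these fixed loci are indexed by the graphs above, with multi-degrees in place of the classes~$A_v$. The $X$-vertices lie over $\cA_0$ and the $Y$-vertices over~$\cD$.

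The contributions are read off from the normalization sequence, as in \cite[Section 4]{GP}. The fixed part of the obstruction theory gives $[\fS_v]^{\vir}$ at an $X$-vertex and $[\fP_v]$ at a $Y$-vertex. At each edge it also imposes the vanishing of the section on the $X$-side. The fixed virtual class is thus $\Delta_\cA^!$ of the product of the vertex classes.

The moving parts at a vertex, together with the smoothings of its nodes, give $V_v$; the conventions at unstable vertices are the usual ones. Consider an edge of degree~$d$, and put $w=t+H$. On it, $f^*T_{\cW/B\bT}$ is an extension of $\mathcal O(-d)$ by $\mathcal O(2d)$. The moving weights of $H^0(\mathcal O(2d))$ are $\pm jw/d$ for $1\le j\le d$. The weights of $H^1(\mathcal O(-d))$ are $jw/d-t$ for $1\le j<d$, and none of them is fixed. The matching conditions at the two ends contribute $-w$ and $-tw$, and the deck group contributes $1/d$. The product is
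$$\frac1d\,(-w)(-tw)\,\frac{\prod_{j=1}^{d-1}(jw/d-t)}{(-1)^d(d!)^2(w/d)^{2d}}=E_e .$$
Let $\Cont^\cA_\Ga$ be defined like $\Cont_\Ga$, with $(\cA,\cD)$ in place of $(X,Y)$. We have shown that
\begin{equation}\label{univ_e}
\frac{[\fS]^{\vir}}{e(\Ind\bt)}+\sum_\Ga\Cont^\cA_\Ga=q_*[\fN]^{\vir}\in A_*(\fS)[t].
\end{equation}
The bundles $\Ind\bt^{-1}$ and $\Ind(L\otimes\bt)$ have ranks $1-g$ and $\beta_1+1-g$. Hence
$$\Cont^\cA_{\Ga_Y}=(-1)^{g-1}\,t^{2g-2-\beta_1}\big([\fP]+O(t^{-1})\big).$$
By (\ref{bound_e}), the exponent $2g-2-\beta_1$ is negative, so its coefficient in (\ref{univ_e}) is zero. This is (\ref{rel_e}) for the pair $(\cA,\cD)$.

We now apply $\phi^!$. The unstable vertices of $\Ga$ can be deleted, at the cost of a factor $H$ for each unstable $Y$-vertex. The term $\Cont^\cA_\Ga$ is then obtained from the classes $[\fS_v]^{\vir}$ and $[\fP_v]$ at the stable vertices by capping with chern classes, gluing, and forgetting marked points. By Theorem~\ref{pull_thm}, $\phi^!$ carries it to the same expression in the classes $[\M_v]^{\vir}$. Sorting the maps by their homology classes and keeping those of total class $A$ gives~(\ref{rel_e}).\hfill$\Box$

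{\it Example:} Let $Y$ be a line in $\bP^2$, $A=[Y]$, and $g=k=0$. The only graph $\Ga\neq\Ga_Y$ has an $X$-vertex of class $A$ joined to an unstable $Y$-vertex. It contributes $-\pi_*\big(H/(t+H+\psi)\big)$, where $\pi$ is the projection from the flag variety to the dual plane. If $\check H$ is the hyperplane class of the latter, then $\psi=\check H-2H$. The coefficient of $t^{-3}$ has degree $-\int H(\check H-H)^2=1$, as it should.

We can now prove Theorem~\ref{main_thm}. If a graph $\Ga\ne\Ga_Y$ has a $Y$-vertex, then it has an edge. By~(\ref{graph_e}), some $X$-vertex then has a nonzero class and so positive area. Every $Y$-vertex thus has area less than $\om(A)$, and part~(2) follows from Theorem~\ref{rel_thm}.

For part (1), let $\fP^\circ\subset\fP$ be the open substack where $H^1(C;\cL)=0$. By (\ref{bound_e}) it contains all smooth curves, so it is dense. Over $\fP^\circ$, the kernel of $d\colon K^0\to K^1$ is a subbundle and $[\fS]^{\vir}$ is its fundamental class. Let $\widetilde\fP$ be the closure of the corresponding section of the Grassmann bundle of~$K^0$, and let $\widetilde\cV$ be its tautological subbundle. Since $d$ vanishes on~$\widetilde\cV$, there is a projective morphism $\widetilde\cV\to\fS$. We put
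$$\widetilde{\mathfrak M}=\M_{g,k}(X,A)\times_\fS\widetilde\cV,\qquad[\widetilde{\mathfrak M}]^{\vir}=\phi^![\widetilde\cV].$$
The class $e(\widetilde\cV)\cap[\widetilde\cV]$ is the class of the zero section $\widetilde\fP$, which pushes forward to~$[\fP]$. Part~(1) now follows from (1) and (2) of Theorem~\ref{pull_thm}.\hfill$\Box$

\subsection{Proofs of Corollaries \ref{amb_crl} and \ref{Pn_crl}}

By (2) and (3) of Theorem~\ref{pull_thm}, the virtual class of $Y$ with marked points is pulled back from the one without. Under the hypothesis of Corollary~\ref{amb_crl}, every term of (\ref{rel_e}) with an exceptional $Y$-vertex therefore vanishes. If $(g,A)$ is itself exceptional, the left-hand side of (\ref{amb_e}) is zero.

Otherwise we apply (\ref{rel_e}), and then apply it again to each nonconstant, non-exceptional $Y$-vertex. The degree of $L_2$ drops at each step, so the process stops. At the constant $Y$-vertices we use~(\ref{const_e}). This writes $\iota_*[\M_{g,k}(Y,A)]^{\vir}$ as a sum of push-forwards, under gluing and forgetful maps, of classes
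$$\tau\cap\Delta_X^!\prod_v\alpha_v .$$
Each $\alpha_v$ is either a virtual class of $X$ or the fundamental class of $\DM_{h,l}\times X$. The coefficient $\tau$ is a polynomial in Chow classes from the stacks $\fP_v$ and in evaluations of $c(TX)$.

We pair such a term with $\psi$. Replace each vertex of the second kind by a contracted smooth rational curve of fixed modulus, with the same special points and three new markings. The space carrying our term is the product of the spaces $\DM_{h,l}$ with the resulting stratum $M'$ of some $\M_{g',k'}(X,A)$, where $g'\le g$. This stratum is pulled back from a smooth stack $\fP'$ which is finite over $\fP_{g',k',\beta}$. The line bundles are trivial on contracted components. So the integrand is a sum of products of evaluation classes on $M'$ with Chow classes on $\fP'\times\prod\DM_{h,l}$. We push the latter forward to $\fP_{g',k',\beta}$. By (1), (2), and (4) of Theorem~\ref{pull_thm}, the result is a tautological invariant of~$X$. This proves~(\ref{amb_e}).

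The procedure uses $Y$ only through $L$. For two homologous hypersurfaces, join their almost complex structures by a path of tame ones, and choose $L_2$ and $c$ so that they work along the whole path. The classes $\psi_i$ are then the same for both, and so are the right-hand sides of~(\ref{amb_e}).

If $n\ge4$ and $(h,B)$ is exceptional, the complex virtual dimension of $\M_{h,0}(Y,B)$ is
$$\langle c_1(X)-H,B\rangle-(n-4)(h-1)\le\Big\langle c_1(X)-\frac{n-2}2H,\,B\Big\rangle .$$
Under the last assumption of Corollary~\ref{amb_crl}, this is negative whenever the space is nonempty.\hfill$\Box$

For Corollary~\ref{Pn_crl}, we apply (\ref{amb_e}) to each pair $Y_j\subset Y_{j-1}$, with all $L_i$ powers of $\mathcal O(1)$. If $a\ge2g-1$, there are no exceptional pairs of positive area and genus at most~$g$. Under the second condition, $Y_{j-1}$ has complex dimension $n-j+1\ge4$, and
$$(n-j-1)a_j-2\Big(n+1-\sum_{i<j}a_i\Big)\ge(n+j-3)a-2(n+1)\ge(a-2)(n-2)-6>0 .$$
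So the hypothesis of Corollary~\ref{amb_crl} holds in both cases. The class $c(TY_{j-1})$ is a polynomial in the hyperplane class, determined by $a_1,\ldots,a_{j-1}$. Hence the $\psi_i$ are again tautological classes of~$\bP^n$. They depend on the curve class only through~$d$, and they are the same for the two chains. Induction on $j$ completes the proof.\hfill$\Box$

\subsection{Proof of Theorem \ref{sharp_thm}}

We adapt Auroux's construction of disconnected symplectic hyperplane sections, which is described in~\cite{Gi}. On $T^4=\R^4/\Z^4$, let $\om=\om_1+\om_2$, where
$$\om_1=(g-1)\,dx_1\wedge dx_2+dx_3\wedge dx_4,\qquad \om_2=g\,dx_1\wedge dx_3+dx_4\wedge dx_2 .$$
Then $\om_1\wedge\om_2=0$, $\int\om_1^2=2g-2$, and $\int\om_2^2=2g$. In particular, $\om$ is symplectic.

For each of the four summands $l\,dx_i\wedge dx_j$, take $l$ tori on which $x_i$ and $x_j$ are constant, with all the constants distinct. These tori are symplectic, and their total class is Poincare dual to~$[\om]$. A torus from $\om_1$ and a torus from $\om_2$ are disjoint, because some coordinate is constant on both and takes different values. The $g$ tori from $\om_1$ form a tree with $g-1$ positive transverse double points. Smoothing these points symplectically gives a connected surface $C$ of genus $g$ and area $2g-2$. In the same way, $\om_2$ gives a connected surface $C'$ of area $2g$, disjoint from~$C$. Put $Y_1=C\sqcup C'$ and $A=[C]$.

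In suitable integral coordinates, $\om=l_1\,dy_1\wedge dy_2+l_2\,dy_3\wedge dy_4$ with $l_1,l_2>0$. The same construction in these coordinates gives a connected symplectic surface $Y_0$ dual to $[\om]$. Its area is $4g-2$.

A nonconstant stable map to $Y_0$ or $Y_1$ covers a component. If its area is at most $\om(A)=2g-2$, it must cover $C$ with degree one, and so its genus is at least~$g$. In genus $g$ the only such map is the identity of~$C$, which is regular and has no automorphisms.\hfill$\Box$

\section{Proof of Theorem \ref{pull_thm}}\label{pull_sec}

\subsection{Topology}\label{top_subs}

For a locally compact Hausdorff space $Z$, we let $H_i(Z)$ be the dual of the \v{C}ech cohomology group $H^i_c(Z;\Q)$. A class on $Z$ is then the same as a compatible system of classes on its relatively compact open subsets. We use three operations:
\begin{itemize}
\item push-forward by proper maps;
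\item pull-back $f^*$ by an oriented topological submersion, dual to integration along the fibers;
\item for a map $w$ from $Z$ to a complex vector space, the cap product $w^!\colon H_*(Z)\to H_*(w^{-1}(0))$ with the pull-back of the Thom class, and likewise for sections of vector bundles and for diagonals.
\end{itemize}
They commute with one another in fiber squares, and the cycle map carries the corresponding operations on Chow groups to them; see~\cite{FM}. All degrees below are even. If $(f,w)$ is a submersion along $w^{-1}(0)$, then
\begin{equation}\label{cut_e}
w^!f^*=\big(f|_{w^{-1}(0)}\big)^* .
\end{equation}

We avoid group actions by the approximation method of Totaro and Edidin-Graham~\cite{EG}. Framing the sections of a large power of $\om_C(\sum y_i)\otimes\cL_2^3$, and of its products with the~$\cL_i$, presents $\fP$ as $[Q/G]$. Here $Q$ is smooth and quasi-projective, and $G$ is a product of general linear groups with a linearized action. Let $U$ be an open subset of a representation of $G$ on which the action is free, such as a space of matrices of full rank, with complement of large codimension. We call the smooth variety $B=(Q\times U)/G$ an {\tt approximation} of~$\fP$. The fibers of $B\to\fP$ are copies of~$U$.

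The map $\phi$ is continuous; the continuity of the holomorphic bundles $u^*L_i$ in $u$ also underlies \cite{AMS,HS}. For $M=\M_{g,k}(X,\beta)$, we put $M_B=M\times_\fP B$. The stack $M$ is compact and finite-dimensional, with finite stabilizers, and $U$ is highly connected. By the Leray spectral sequence, pull-back identifies $H_i(M)$ with $H_{i+\dim_\R U}(M_B)$ in any prescribed range of degrees, once the codimension is large enough. The same holds for $M\times_\fS\fZ$, and the Chow groups of $\fZ$ are by definition computed on $\fZ\times_\fP B$. Two approximations are compared through their fiber product. It is thus enough to make our constructions over smooth varieties $B\to\fP$, compatibly with base change.

\subsection{Thickened Moduli Spaces}\label{thick_subs}

The only nonlinear analysis that we need is the gluing theorem, in the form proved in~\cite{Sw}; see also \cite[Appendix B]{P}. A {\tt rel-$C^\infty$ manifold} over $B$ is locally a product of an open subset of $B$ with a euclidean space. Its transition maps are smooth along the fibers, and all their fiber derivatives are jointly continuous.

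{\it Gluing theorem.} Let $\cC\to B$ be a holomorphic family of nodal curves and $V$ an almost complex manifold. Let $W$ be a finite-dimensional vector space, mapping linearly to the smooth sections of $\Lambda^{0,1}_{\cC/B}\otimes TV$ over $\cC\times V$ that vanish near the nodes. A solution $(b,u,w)$ of
\begin{equation}\label{thick_e}
\bpar u=w(\cdot,u),\qquad u\colon C_b\to V,\quad w\in W,
\end{equation}
is {\tt regular} if the linearization in $(u,w)$ is surjective. The regular solutions form an open subset of the space of solutions. This subset is a rel-$C^\infty$ manifold over~$B$, and it represents the functor of rel-$C^\infty$ families of regular solutions. Its vertical tangent spaces are the kernels of the linearizations.

We always take $W$ complex, and orient the kernels by deforming the linearizations to their complex-linear parts. These orientations are compatible with exact sequences. Evaluation maps, the projection to~$W$, and composition with holomorphic maps of targets that respect the perturbations are all rel-$C^\infty$. By the implicit function theorem with parameters, a rel-$C^\infty$ map with surjective vertical differential is a topological submersion.

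Let $\widehat X\to X$ be the principal $\bT$-bundle of $L_1,\ldots,L_m$. The connections lift $J$ to a $\bT$-invariant almost complex structure on~$\widehat X$. The section $s$ becomes an equivariant function $\widehat s\colon\widehat X\to\C$. Its horizontal derivative is $\na s$, and its vertical derivative is nonzero wherever $s\ne0$. Since the triple is adapted,
\begin{equation}\label{subm_e}
\widehat s\colon\widehat X\longrightarrow\C\quad\hbox{is a holomorphic submersion.}
\end{equation}

For a smooth variety $B\to\fP$ with universal curve $\cC$, let $\cX\to\cC$ be the bundle with fiber $\widehat X$ associated to $\cL_1,\ldots,\cL_m$. A holomorphic section of $\cX$ over $C_b$ is a $J$-holomorphic map together with holomorphic isomorphisms $u^*L_i\cong\cL_i$. The space of these sections is therefore~$M_B$. The function $\widehat s$ induces a fiberwise submersion $\cX\to\cL$, and composing with it gives the map $M_B\to S_B=\fS\times_\fP B$.

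For a space $W$ of perturbations with values in the vertical tangent bundle $T^v\cX$, let $\cT(W)$ be the space of regular solutions of (\ref{thick_e}) among the sections of~$\cX$. The gluing theorem applies to $\cT(W)$ as well. Indeed, locally on $B$ the bundles $\cL_i$ are pulled back by a holomorphic map $f$ from $\cC$ to a product $P$ of projective spaces, with $H^1(C_b;f^*TP)=0$. Then $\cX$ is the pull-back of an almost complex fiber bundle $V\to P$. Extend $W$ to vertical perturbations on $\cC\times V$. Solutions in $V$ project to holomorphic maps to~$P$. This projection has surjective vertical differential along $\cT(W)$, and $\cT(W)$ is the preimage of the family~$f$.

Let $O\subset M_B$ be a relatively compact open subset. By unique continuation and compactness, there is a space $W$ for which all points of $\overline O$ are regular. We shrink $\cT(W)$ so that the zero set of $w$ is~$O$. The virtual class is defined by
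\begin{equation}\label{vir_e}
[M_B]^{\vir}\big|_O=w^![\cT(W)].
\end{equation}
By (\ref{cut_e}), it does not change when $W$ is enlarged. So these classes are independent of $W$, fit together, and define $[M]^{\vir}$. The same construction with a parameter shows that the invariants do not depend on~$J$.

{\it Remark:} The auxiliary bundles do not affect this class. Let $B_0$ be the base of a versal family of marked curves, and let $\cT_0\to B_0$ be a thickening by maps to $X$ with perturbation space~$W_0$. Let $B'$ be the fiber product of $B$ and $B_0$ over the stack of curves. Over $B'$, take for $W$ the sum of the horizontal lift of $W_0$ and a space $\Theta$ of $\C^m$-valued $(0,1)$-forms that surjects onto $H^1(C_b;\mathcal O)^m$. Then $\cT(W)$ is the pull-back of $B\to\fP$ by the map $\cT_0\times\Theta\to\fP$ which equips $\bigoplus u^*L_i$ with its $\bpar$-operator shifted by $\theta\in\Theta$. Hence the pull-back of $[M]^{\vir}$ to any versal family is the class $w_0^![\cT_0]$ of the ordinary thickening. This property determines $[M]^{\vir}$, because for $B_0=B$ the pull-back to $M_B$ factors through it. The global charts of \cite{AMS,HS} are equivariant thickenings over versal families with a slice condition added, and one compares with them by passing to a common thickening, as is done there.

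\subsection{Construction of the Pull-Back}

We call $W$ {\tt logarithmic} if it takes values in the subbundle $\ker d\widehat s\subset T^v\cX$. This is a subbundle by~(\ref{subm_e}); it plays the role of the logarithmic tangent bundle. If $W$ is logarithmic and $u$ solves~(\ref{thick_e}), then $\widehat s\circ u$ is still holomorphic. We thus obtain a map
$$\Phi_W\colon\{\hbox{solutions of (\ref{thick_e})}\}\longrightarrow S_B,\qquad(b,u,w)\longmapsto(b,\widehat s\circ u).$$
These solutions need not be regular, since $W$ does nothing to $H^1(C_b;\cL)$. The next lemma says that their space is exactly as singular as the algebraic cone~$S_B$.

At a point $u$ of $M_B$, the linearization $D_u$ satisfies $d\widehat s\circ D_u=\bpar\circ d\widehat s$. It therefore restricts to a Cauchy-Riemann operator $D_u^{\log}$ on the first term of
\begin{equation}\label{ses_e}
0\longrightarrow u^*\ker d\widehat s\longrightarrow u^*T^v\cX\longrightarrow\cL\longrightarrow0 .
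\end{equation}
As before, given $O$ we can choose a logarithmic $W$, vanishing near the nodes and the marked points, that surjects onto the cokernel of $D_u^{\log}$ for all $u\in\overline O$.

\begin{lmm}\label{subm_lmm}
For such a space $W$, the map $\Phi_W$ is an oriented topological submersion near~$O$.
\end{lmm}

Choose a finite-dimensional space $W'$ of $\cL$-valued $(0,1)$-forms on $\cC$, vanishing near the nodes, which surjects onto $H^1(C_b;\cL)$ for all $b$ near the image of~$\overline O$. Over this part of~$B$,
$$K=\big\{(b,\xi,w')\colon\ \xi\in\Ga(C_b;\cL),\ w'\in W',\ \bpar\xi=w'\big\}$$
is a vector bundle, and $S_B$ is its subset $\{w'=0\}$. Lift $W'$ to perturbations on $\cX$ by a right inverse of $d\widehat s$. Composition with $\widehat s$ gives a rel-$C^\infty$ map
$$\Phi\colon\cT(W\oplus W')\longrightarrow K,\qquad(b,u,w,w')\longmapsto(b,\widehat s\circ u,w').$$
At a point of $O$, the three linearized operators with perturbation spaces $W$, $W\oplus W'$, and $W'$ form a short exact sequence, by~(\ref{ses_e}). The outer two are surjective. By the snake lemma, the middle one is surjective, and so is the vertical differential of~$\Phi$. Hence $\Phi$ is an oriented topological submersion near~$O$. The map $\Phi_W$ is its restriction over $S_B\subset K$.\hfill$\Box$

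We restrict $\Phi_W$ to a neighborhood of $O$ on which it is a submersion and in which $w^{-1}(0)=O$. For any $Z\to S_B$, the base change of $\Phi_W$ to $Z$ is again an oriented topological submersion. We define
\begin{equation}\label{pull_e}
(\phi^!\alpha)\big|_{O\times_{S_B}Z}=w^!\,\Phi_W^*\alpha,\qquad\alpha\in H_*(Z).
\end{equation}
If $W$ is enlarged to $W\oplus W_1$, the proof of Lemma~\ref{subm_lmm} shows that $(\Phi_{W\oplus W_1},w_1)$ is a submersion near~$O$. By~(\ref{cut_e}), the class (\ref{pull_e}) does not change. So it is independent of $W$ and defines a class on $M_B\times_{S_B}Z$. The construction is compatible with base change in~$B$. Taking $B$ to be an approximation and composing with the cycle map, we obtain the homomorphism of Theorem~\ref{pull_thm}.

\subsection{Properties of the Pull-Back}

{\it Property (1)} holds because each of the operations listed commutes with $\Phi_W^*$ and with~$w^!$.

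{\it Property (2).} The preimage of the zero section $B\subset S_B$ under $\Phi_W$ consists of the solutions with values in $\widehat s^{-1}(0)$. This is the bundle built from $Y$ in the way $\cX$ is built from~$X$. Its vertical tangent bundle is $\ker d\widehat s$, and $D_u^{\log}$ is its linearized operator. The preimage is thus a regular thickening for~$Y$, and $\phi^![B]$ is the class (\ref{vir_e}) for~$Y$.

We next check that $[S_B]^{\vir}=(w')^![K]$. Choose a resolution $0\to\cL\to\cE^0\to\cE^1\to0$ by algebraic vector bundles without higher direct images. We can take $K^i=\pi_*\cE^i$. Consider the vector bundle
$$K^+=\big\{(b,\eta,w')\colon\ \eta\in\Ga(C_b;\cE^0),\ w'\in W',\ \bpar\eta=w'\big\}.$$
The map $w'\colon K^+\to W'$ is onto, because $H^1(C_b;\cE^0)=0$, and its kernel is~$K^0$. The image of $\eta$ in $\cE^1$ is holomorphic, which gives a map $d\colon K^+\to K^1$. It is onto, because $W'$ surjects onto $H^1(C_b;\cL)$, and its kernel is~$K$. Thus
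$$[S_B]^{\vir}=d^![K^0]=d^!(w')^![K^+]=(w')^!d^![K^+]=(w')^![K].$$
It follows that over $O$
$$\phi^![S_B]^{\vir}=w^!\,\Phi_W^*(w')^![K]=w^!(w')^!\,\Phi^*[K]=(w,w')^![\cT(W\oplus W')]=[M_B]^{\vir}.$$

{\it Property (3).} The map $\fP_{g,k+1,\beta}\to\fP_{g,k,\beta}$ is the universal curve, and the forgetful maps for $\fS$ and $M$ are its base changes. If $B$ approximates $\fP_{g,k,\beta}$, then its universal curve $B'$ approximates $\fP_{g,k+1,\beta}$. Since $W$ vanishes near the nodes and the first $k$ marked points, its pull-back to the family over $B'$ vanishes near all the nodes and on the contracted rational components. Solutions are constant on these components. The submersion $\Phi_W$ for $k+1$ points is therefore the base change along $B'\to B$ of the one for $k$ points. Push-forward along $B'\to B$, and the Gysin map of this morphism of complex manifolds, commute with~(\ref{pull_e}).

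{\it Property (4).} Let $\fP_\Ga$ be the stack of curves with line bundles glued according to the graph. It is a torsor over $\prod_v\fP_v$ under one copy of $\bT$ for each edge. We work over its fiber product $B$ with approximations of $\fP$ and of all the~$\fP_v$. To simplify the notation, we suppose that there is one edge; several edges are treated at once in the same way.

Let $\widetilde\cC\to\cC$ be the normalization at the corresponding node. Our construction does not require connected curves, so it gives $\widetilde S_B$, $\widetilde M_B$, and $\widetilde\phi^!$ for~$\widetilde\cC$. Let $\alpha\in H_*(\widetilde S_B)$ be the smooth pull-back of $\prod_v\alpha_v$. Computing with a direct sum of perturbation spaces for the vertices shows that $\widetilde\phi^!\alpha$ is the smooth pull-back of $\prod_v\phi^!\alpha_v$.

Over $B$ the line bundles are already identified at the node. What remains of $\Delta_\cA^!$ is the cap product $\delta_\C^!$ with the Thom class of the diagonal of $\C$, which matches the two values of~$\xi$. What remains of $\Delta_X^!$ is the cap product $\delta_{\widehat X}^!$ with the Thom class of the diagonal of~$\widehat X$. By~(\ref{subm_e}), the latter diagonal factors into two embeddings of manifolds,
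$$\widehat X\subset\widehat X\times_\C\widehat X\subset\widehat X\times\widehat X .$$
Hence $\delta_{\widehat X}^!=\delta_{\rm rel}^!\,\delta_\C^!$, where $\delta^!_{\rm rel}$ belongs to the first embedding. Its normal bundle is $\ker d\widehat s$.

Now take a logarithmic $W$ as in Lemma~\ref{subm_lmm} for the glued family~$\cC$, and use it for $\widetilde\cC$ as well. Surjectivity of the perturbed operator $D^{\log}$ on the glued curve implies surjectivity on the normalization. It also implies that the difference of the two values at the node maps the kernel on the normalization onto $\ker d\widehat s$. So over $S_B\subset\widetilde S_B$ the matching condition is transverse along the fibers of $\widetilde\Phi_W$, and it cuts out the domain of~$\Phi_W$. By~(\ref{cut_e}),
$$\delta_{\widehat X}^!\,\widetilde\phi^!\alpha=w^!\,\delta_{\rm rel}^!\,\widetilde\Phi_W^*\,\delta_\C^!\alpha=w^!\,\Phi_W^*\,\delta_\C^!\alpha=\phi^!\,\delta_\C^!\alpha .$$
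This completes the proof of Theorem~\ref{pull_thm}.\hfill$\Box$

\section{Proof of Theorem \ref{g1_thm}}\label{g1_sec}

This section is independent of the previous two. It uses the definitions of \cite{LZ,Z}, in which $\psi$ is the euler class of a vector bundle $F$ over the space of smooth stable maps, and sections are multisections. We may assume that the real rank of $F$ is the virtual dimension for~$Y$. For an effectively supported perturbation $\nu$ of $\bpar_J$, we write $M(\nu)$ for the main component $\M^0_{1,k}(X,A;J,\nu)$. We need three facts.

(a) Along a continuous path of small effectively supported perturbations, the union of the spaces $M(\nu)$ is compact~\cite{Z}.

(b) The cone $\cV^A_{1,k}$ has a subcone $\cW^A_{1,k}$, which equals it unless the principal component is contracted. In that case, $\cW^A_{1,k}$ consists of the sections whose derivatives at the attaching nodes of the first nonconstant bubbles satisfy every complex-linear relation satisfied by the derivatives of the map. Over the union in~(a), this subcone is regular and obstruction-free \cite[Subsections 3.5 and 4.1]{LZ}. Hence continuous sections over closed subsets extend \cite[Lemma 3.4 and the remarks after it]{LZ}.

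(c) For small generic $\nu$, the right-hand side of (\ref{LZ_e}) is the signed number of zeros of a section of $F\oplus\cW^A_{1,k}$ over $M(\nu)$ which is transverse on every stratum \cite[Theorem 1.3]{LZ}. The construction in \cite[Proposition 3.6]{LZ} produces such a section as close as we wish to a given continuous one.

Choose a small generic effectively supported perturbation $\nu_Y$ for~$Y$. As in \cite[Subsection 2.2]{LZ}, extend it to a small effectively supported $\nu$ for $X$ with $\na s\circ\nu=0$. Then
\begin{equation}\label{compat_e}
\bpar_\na(s\circ u)=\na s\big(\bpar_Ju+\nu(u)\big)
\end{equation}
for every map~$u$. Thus $\sigma(u)=s\circ u$ is a section of $\cV^A_{1,k}$ over $M(\nu)$. It lies in $\cW^A_{1,k}$, because $\na s$ is complex linear. Its zero set is the main component for $(Y,\nu_Y)$. Choose a section $f$ of $F$ that is generic on this zero set. Then $Z=f^{-1}(0)\cap\sigma^{-1}(0)$ is a finite set of maps with smooth domains, and its signed cardinality is the left-hand side of~(\ref{LZ_e}).

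Without regularity of $J$, the perturbation $\nu$ need not be generic for~$X$, so (c) does not apply to it. It is, however, regular at the points of~$Z$. Linearizing (\ref{compat_e}) at such a point shows that the linearized operator for $X$ is an extension of the operator $\bpar_\na$ on $u^*L$ by the linearized operator for~$Y$. The last one is surjective by the choice of~$\nu_Y$. The operator $\bpar_\na$ is surjective because $u^*L$ is a sum of line bundles of positive degree on a smooth torus. By the snake lemma, $M(\nu)$ is regular at~$Z$, the section $(f,\sigma)$ is transverse there, and the signs of its zeros agree with those for~$Y$.

Let $\overline O$ be a small closed neighborhood of $Z$ in the space of maps with smooth domains, such that $M(\nu)$ is regular in a neighborhood of~$\overline O$. Choose generic effectively supported perturbations $\nu_r$ that agree with $\nu$ on $\overline O$ and converge to $\nu$ along a path as in~(a). The space
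$$N=M(\nu)\sqcup\bigsqcup_{r\ge1}M(\nu_r)$$
is compact. The section $\sigma$ is defined and continuous on the closed subset formed by $M(\nu)$ and the sets $M(\nu_r)\cap\overline O$. By~(b), it extends to a continuous section $\widetilde\sigma$ of $\cW^A_{1,k}$ over~$N$.

For large $r$, the section $(f,\widetilde\sigma)$ has no zeros in $M(\nu_r)-\overline O$. Otherwise a subsequence of such zeros would converge to a zero of $(f,\sigma)$ in $M(\nu)-Z$. Its zero set in $M(\nu_r)$ is thus exactly~$Z$, and these zeros are transverse. A small perturbation as in (c) does not change their signed number. The two sides of (\ref{LZ_e}) are therefore equal.\hfill$\Box$

\end{document}
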